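# Global Stabilization and Spill-Free Transfer of Viscous Liquid

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the feedback law that Karafyllis and Krstic proposed for a tank carrying a viscous Saint-Venant liquid. Exponential stability was known for classical solutions, whose existence was assumed, starting in a bounded sublevel set of a Control Lyapunov Functional. We prove that the same law is globally stabilizing. For every positive Lipschitz liquid level, bounded liquid velocity, tank position and tank velocity, the closed-loop system has a unique global solution. The level stays away from zero, and the state converges exponentially, also in a stronger norm, at a rate independent of the initial condition. The condition on the gains is explicit, does not involve the initial condition, and is weaker than the one required in the original semi-global theorem. Spilling is avoided on the largest sublevel set for which this is possible and, with small gains, from every state that would not spill if the tank were not accelerated. We also exhibit states from which every input causes spilling.

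## 1. Introduction

The motion of a tank that carries a liquid is a benchmark problem in the control of Partial Differential Equations (PDEs). For the inviscid Saint-Venant model, controllability and stabilization have been studied in [2,3,17], among other works. A viscous version of the model was derived in [4], and a recent Lyapunov analysis of linearized viscous Saint-Venant equations is given in [6].

Feedback stabilization of the nonlinear viscous tank-liquid system was first achieved by Karafyllis and Krstic [8]. Their Control Lyapunov Functional (CLF) $V$ is also a barrier: below a threshold $R$, it keeps the liquid level away from zero and from the top of the walls. For each $r<R$, Theorem 1 in [8] gives a gain condition, depending on $r$, under which all classical solutions starting in $\{V\le r\}$ converge exponentially without spilling. Karafyllis, Vokos and Krstic treated wall friction [11], output feedback [12] and surface tension [13]. For the model studied here, the best result we know is the frictionless corollary in [11]. It has an additional gain $\delta$, an improved threshold $R$ and an $H^1$ estimate for the velocity. All these results are confined to a sublevel set $\{V<R\}$. Existence and uniqueness for the nonlinear closed-loop system were posed as an open problem in [8] and are left open in the survey [10].

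The obstacle to a global result is that the viscous stress degenerates as the level tends to zero. A body of liquid separated from both walls by thin layers can carry a large momentum while dissipating almost nothing through its velocity. The estimate of the momentum used in [8,11] then fails. We recover control of the momentum by adding to $V$ a term that involves the center of mass of the liquid. The cost of this term is bounded by an inequality that holds for every non-negative level profile. We obtain:

1) global existence and uniqueness for the closed-loop system, for all positive gains;
2) global stabilization with an exponential rate independent of the initial condition, for a set of gains that includes all those allowed in [8];
3) spill-free stabilization up to the optimal threshold for $V$, and from every state whose uncontrolled motion does not spill.

Several ideas come from earlier work. The feedback law, the functional $V$ and its derivative are from [8,11]; see also [9]. The effective velocity and its energy go back to Kanel' [7] and to Bresch and Desjardins [1]. Haspot [5] used a sup-norm bound for the effective velocity to exclude vacuum for the uncontrolled equations on the line. Li, Li and Xin [15] proved convergence of large uncontrolled flows on an interval. Displacement-momentum cross terms are standard for damped wave equations. The main new ingredients are Lemmas 2 and 6 below.

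Section 2 describes the problem. Section 3 constructs the Lyapunov functional and states the main and auxiliary results. Section 4 discusses which states admit a spill-free transfer at all. Section 5 contains the proofs, and Section 6 lists what remains open.

**Notation.**

* The profile of a function $v(t,x)$ at time $t$ is $v[t]$. Subscripts $t,x,y$ denote partial derivatives.
* $\|\cdot\|_2$ is the norm of $L^2(0,L)$ and $\|\cdot\|_\infty$ is the sup norm. The symbol $\|\cdot\|$ is the norm of $L^2(0,m)$ in the mass coordinate $y$ defined below.
* $c,C$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on the physical parameters and the gains.

## 2. Description of the Problem

Let $\xi$ be the position error of the tank, $w$ its velocity and $-f$ its acceleration. Let $h>0$ be the liquid level and $v$ the liquid velocity relative to the tank, at $x\in[0,L]$. The model of [8] is

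$$\dot\xi=w,\qquad \dot w=-f, \tag{1}$$

$$h_t+(hv)_x=0,\qquad (hv)_t+\left(hv^2+\tfrac12gh^2\right)_x=\mu(hv_x)_x+hf, \tag{2}$$

$$v(t,0)=v(t,L)=0,\qquad \int_0^Lh\,dx=m, \tag{3}$$

where $g,\mu,m,L>0$. The target is $\xi=w=0$, $v\equiv0$, $h\equiv h^*:=m/L$. The walls have height $H_{\max}>h^*$, and the liquid does not spill at time $t$ if

$$\max\big(h(t,0),h(t,L)\big)<H_{\max}. \tag{4}$$

We study the feedback law

$$f=-\sigma\left((\delta+1)\int_0^Lhv\,dx+\mu\big(h(t,L)-h(t,0)\big)-q(w+k\xi)\right) \tag{5}$$

with gains $\sigma,q,k,\delta>0$. It is the law of [8] when $\delta=1$ and that of [11] in general.

Let $S$ be the set of $z=(\xi,w,h,v)\in\mathbb R^2\times H^1(0,L)\times L^2(0,L)$ with $\min h>0$ and $\int_0^Lh\,dx=m$. For $z\in S$, the mass coordinate $y=\int_0^xh$ is a $C^1$ diffeomorphism of $[0,L]$ onto $[0,m]$, with $dy=h\,dx$ and $h_y=(\ln h)_x$. We keep the names $h,v$ in both coordinates. Equations (2), (3) become

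$$h_t=-h^2v_y,\quad v_t=\left(\mu h^2v_y-\tfrac12gh^2\right)_y+f,\quad v|_{y=0,m}=0,\quad \int_0^m\frac{dy}{h}=L. \tag{6}$$

Put $B=\mathbb R^2\times H^1(0,m)\times L^2(0,m)$. A *solution* on $[0,T]$, for an input $f\in L^2(0,T)$, is a function $z\in C^0([0,T];B)$ with $h>0$ and $v\in L^2(0,T;H^1_0(0,m))$ that satisfies (1), (6) in the sense of distributions.

The position $x(t,y)=\int_0^yh^{-1}$ of a particle satisfies $x_t=v$. Testing with functions $\varphi(t,x(t,y))$ shows that a solution satisfies (2) in the sense of distributions. Conversely, the classical solutions of [8,11] are solutions in our sense. Indeed, for them $h$ is $C^1$ and $v$ is continuous up to $t=0$, so $v_x=-(h_t+vh_x)/h$ is bounded on bounded time intervals.

## 3. Analysis of the Feedback Law

### 3.1. The Lyapunov functional

For $z\in S$ define

$$p=\int_0^Lhv\,dx,\quad b=\mu\big(h(L)-h(0)\big),\quad Y=(\delta+1)p+b,\quad Z=\int_0^L\left(x-\frac L2\right)h\,dx. \tag{7}$$

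Thus $p$ is the momentum of the liquid, $Z/m$ is the offset of its center of mass, and (5) reads $f=-\sigma(Y-qw-qk\xi)$. The *effective velocity* is $u=v+\mu h_x/h=v+\mu h_y$. The functionals of [8,11] are

$$E=\frac12\int_0^Lhv^2dx+\frac g2\|h-h^*\|_2^2,\qquad W=\frac12\int_0^Lhu^2dx+\frac g2\|h-h^*\|_2^2, \tag{8}$$

$$U=\delta E+W,\qquad V=U+\frac{qk^2}2\xi^2+\frac q2(w+k\xi)^2. \tag{9}$$

The dissipation is

$$D=\delta\mu\int_0^Lhv_x^2\,dx+\mu g\|h_x\|_2^2, \tag{10}$$

with $D=+\infty$ when $v\notin H_0^1$.

Let $\nu=\max(1,\delta)$. Our gain condition is

$$k\Gamma<1,\qquad\text{where}\quad \Gamma:=\frac{\nu}{q+\nu m}\left(\frac{(\nu q+m)\mu L}{gq}+\frac{(\delta+1)mL^2}{5\mu}\right). \tag{11}$$

For the law of [8], that is, for $\delta=1$, it reads

$$k\left(\frac{\mu L}{gq}+\frac{2mL^2}{5\mu(q+m)}\right)<1.$$

When (11) holds, we fix $\ell\in(k,1/\Gamma)$ and define

$$\Lambda=V+\frac\ell\sigma w^2+qk(\ell-k)\xi^2-\alpha Z\,(p+b+mw),\qquad \alpha=\frac{2(\delta+1)\nu\ell}{q+\nu m}. \tag{12}$$

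We show below that $\Lambda$ is equivalent to $V$ and is a strict Lyapunov functional on all of $S$.

### 3.2. The state space

The state space is

$$S_\infty=\{z\in S:\ h\in W^{1,\infty}(0,L),\ v\in L^\infty(0,L)\}.$$

It imposes no size restriction and contains the initial state of every classical solution. We measure the distance to the target in two ways:

$$\begin{aligned}\|z\|_X&=\left(\xi^2+w^2+\|h-h^*\|_2^2+\|h_x\|_2^2+\|v\|_2^2\right)^{1/2},\\ |z|_\infty&=|\xi|+|w|+\|(\ln h)_x\|_\infty+\|v\|_\infty.\end{aligned} \tag{13}$$

The first is the distance used in [8]. The second also controls the level from below: since $h$ takes its mean value $h^*$ somewhere,

$$|\ln(h/h^*)|\le L\|(\ln h)_x\|_\infty. \tag{14}$$

For the spill-free condition we define

$$R^*=\inf\{U(z):\ z\in S_\infty,\ \max(h(0),h(L))\ge H_{\max}\}. \tag{15}$$

By definition, $R^*$ is the largest $r$ such that all states in $S_\infty$ with $V<r$ satisfy (4). In particular, it is at least as large as the thresholds $R$ of [8,11]. Those thresholds must also exclude a vanishing level, and so they stay bounded as $H_{\max}\to\infty$ with the other parameters fixed. By Lemma 1 below, $R^*\to\infty$.

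### 3.3. Main results

**Theorem 1 (Global stabilization):** *Let $\sigma,q,k,\delta>0$. For every $z_0\in S_\infty$, the closed-loop system (1)–(3), (5) has a unique solution with $z(0)=z_0$. It is defined for all $t\ge0$ and takes values in $S_\infty$. The same is true of the open-loop system with any input $f\in L^2_{loc}([0,\infty))$.*

*If (11) holds, then there are constants $C,\lambda>0$ and a non-decreasing function $M$ with the following property.*

**(P)** *For every $z_0\in S_\infty$, with $\rho=|z_0|_\infty$, the closed-loop solution satisfies, for all $t\ge0$,*

$$V(z(t))\le C\,V(z_0)\min\left(1,e^{CV(z_0)-2\lambda t}\right), \tag{16}$$

$$|z(t)|_\infty\le M(\rho)e^{-\lambda t}|z_0|_\infty, \tag{17}$$

$$\|z(t)\|_X\le M(\rho)e^{-\lambda t}\|z_0\|_X. \tag{18}$$

*If $v[0]\in H_0^1(0,L)$, then also*

$$\|v_x[t]\|_2\le M(\rho)e^{-\lambda t}\big(\|z_0\|_X+\|v_x[0]\|_2\big). \tag{19}$$

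By (14) and (17), the level stays between two positive constants for all time.

To compare with earlier work, let $h_r\in(0,h^*]$ denote the lower bound for the level on $\{V\le r\}$, $r<R$, used in [8] or [11]. The gain condition of Theorem 1 in [8], where $\delta=1$, can be written as

$$\frac qk>\frac1\sigma+\frac{\mu L}g+\frac{4mL^2}{\pi^2\mu}\,\frac{H_{\max}}{h_r}, \tag{20}$$

and that of [11] as

$$\frac qk>\frac1\sigma+\frac{4\mu L}g+\frac{2(\delta+1)^2mL^2}{\delta\pi^2\mu}\,\frac{H_{\max}}{h_r}. \tag{21}$$

We have $q\Gamma\le\nu^2\mu L/g+\nu(\delta+1)mL^2/(5\mu)$ and $\pi^2<10$. Hence (20) implies (11), and so does (21) when $\delta\le8/5$. In particular, *every controller provided by Theorem 1 in [8], for any value of $r$, is globally stabilizing.*

Some restriction on the gains is needed. For $\delta=1$, $k/q=\kappa\mu/(mL^2)$ and small viscosity, (11) allows every $\kappa<5/2$. The next result shows that the linearization can be unstable as soon as $\kappa>\pi^4/16\approx6.09$.

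**Proposition 1:** *Fix $g,m,L,\sigma>0$, $\delta=1$ and $\kappa>\pi^4/16$. For every sufficiently small $k>0$ there is $\mu_0>0$ such that, for $\mu\in(0,\mu_0)$ and $q=kmL^2/(\kappa\mu)$, the linearized closed-loop system has an exponentially growing solution.*

We turn to spilling. For $r>0$, let $\beta(r)$ be the least constant such that $Y^2\le\beta(r)D$ for all $z\in S$ with $U<r$. It is finite for every $r$, and (25) below bounds it explicitly.

**Theorem 2 (Spill-free stabilization up to the optimal threshold):** *Let $r>0$ and suppose that*

$$k\left(\sigma^{-1}+\beta(r)\right)<q. \tag{22}$$

*For every $z_0\in S_\infty$ with $V(z_0)<r$, the functional $V$ is non-increasing along the closed-loop solution, and the estimates in (P) hold, with $C,\lambda,M$ that may depend on $r$. If $r\le R^*$, then (4) holds for all $t\ge0$.*

The value $r=R^*$ is allowed, so one choice of gains serves the whole set $\{V<R^*\}$.

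**Remark 1:** If $h_r\le h\le H_{\max}$, the Cauchy–Schwarz and Wirtinger inequalities give
$$Y^2\le\left(\frac{\mu L}g+\frac{(\delta+1)^2mL^2H_{\max}}{\delta\pi^2\mu h_r}\right)D.$$
So each of (20) and (21) implies (22), even with a slightly larger $r$. In that regime $V$ itself bounds the level from below. The proofs below then give global existence for all $z_0\in S$ with $V(z_0)\le r$, and (18), (19) with $M$ depending only on $r$. This recovers the frictionless results of [8,11] for every $\delta$, with existence included.

Sublevel sets of $V$ are conservative, because $V$ penalizes steep ripples even when they are harmless. Call the solution with $f\equiv0$ the *free motion*.

**Theorem 3 (No spilling if the free motion does not spill):** *Let $\delta,\rho,\varepsilon>0$. For all sufficiently small $s>0$, the gains $\sigma=q=s$, $k=s^3$ satisfy (11) and have the following property. For every $z_0\in S_\infty$ with $|z_0|_\infty\le\rho$, the level at each wall differs from that of the free motion by at most $\varepsilon$, for all $t\ge0$.*

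*Consequently, if the free motion from $z_0\in S_\infty$ never spills, then for all small $s$ the law (5) stabilizes $z_0$ exponentially without spilling.*

### 3.4. Auxiliary results

The first two lemmas do not involve the dynamics.

**Lemma 1:** *There is $c>0$, independent of $\sigma,q,k$, such that every $z\in S$ satisfies*

$$\|h-h^*\|_\infty^2\le m\|h_y\|^2\le\frac{2(\delta+1)m}{\delta\mu^2}U,\qquad Y^2\le2(\delta+1)mU, \tag{23}$$

$$D\ge c\min(U,1), \tag{24}$$

$$Y^2\le\max\left(\frac{\mu L}g+\frac{(\delta+1)^2mL^2}{3\delta\mu},\ \frac{8(\delta+1)L^2}{\mu gh^*}U\right)D. \tag{25}$$

*Moreover,*

$$R^*\ge\mu\sqrt{\delta g}\int_{h^*}^{H_{\max}}\frac{s-h^*}{\sqrt s}\,ds. \tag{26}$$

**Lemma 2:** *Every non-negative $h\in H^1(0,L)$ with $\int_0^Lh\,dx=m>0$ satisfies*

$$Z\,\big(h^2(L)-h^2(0)\big)\le\frac{mL^2}5\|h_x\|_2^2. \tag{27}$$

The next three lemmas concern solutions. In the mass coordinate, (5) is a bounded linear functional on $B$, so Lemma 3 covers both the open and the closed loop.

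**Lemma 3:** *Let $F$ be a bounded linear functional on $B$ and let $K\ge1$. Consider (1), (6) with $f=F(z)+e$, where $\|e\|_{L^2}\le K$.*

*(a) There is $T=T(K,F)>0$ such that a solution exists on $[0,T]$ for each $z_0\in S$ with $\|z_0\|_B\le K$ and $h[0]\ge1/K$.*

*(b) If $z_1,z_2$ are solutions on $[0,T']$ corresponding to $e_1,e_2$, with $\|z_i\|_B\le K$ and $h_i\ge1/K$, then*
$$\sup_{[0,T']}\|z_1-z_2\|_B\le C(K,F,T')\big(\|z_1(0)-z_2(0)\|_B+\|e_1-e_2\|_{L^2}\big).$$

**Lemma 4:** *Along every solution, $E$, $W$, $Z$ and $p+b$ are absolutely continuous. In the mass coordinate, for almost every $t$,*

$$u_t=\Phi,\qquad v_t=\mu(h^2v_y)_y+\Phi,\qquad \Phi:=f-ghh_y=f-\frac g\mu h(u-v), \tag{28}$$

$$\dot E=-\mu\|hv_y\|^2+fp,\qquad \dot U=-D+fY, \tag{29}$$

$$\dot Z=p,\qquad \frac d{dt}(p+b+mw)=-\Pi,\qquad \Pi:=\frac g2\,h^2\Big|_{y=0}^{y=m}. \tag{30}$$

*Under the feedback law (5),*

$$\dot V=-D-\sigma^{-1}f^2-qk^3\xi^2+qk(w+k\xi)^2. \tag{31}$$

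**Lemma 5:** *Let $z$ be a solution on $[0,T]$ with $z(0)\in S_\infty$ and $h\le H$. Then $n(t):=\|u[t]\|_\infty+\|v[t]\|_\infty$ is finite, and for $0\le\tau\le t\le T$,*

$$n(t)\le e^{2gH(t-\tau)/\mu}\left(n(\tau)+2\int_\tau^t|f|\right). \tag{32}$$

The last lemma is the key to Theorem 1.

**Lemma 6:** *If (11) holds, then along every closed-loop solution*

$$cV\le\Lambda\le CV,\qquad \dot\Lambda\le-c\,(D+\xi^2+w^2). \tag{33}$$

## 4. Which Glasses of Water Can a Robot Move Without Spilling?

It was shown in [8] that a robot can transfer a glass whose water starts almost at rest in the norm $\|\cdot\|_X$. By Theorem 3, it is enough that the water would not spill on its own. Part (a) of the next result shows that this includes states with arbitrarily large $V$, since its hypothesis involves no derivative of the level. Part (b) proves an assertion made in [8] on empirical grounds. It shows that the spill-free property, unlike stability, cannot be global.

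**Proposition 2:** *Let $z_0=(\xi_0,w_0,h_0,v_0)\in S_\infty$.*

*(a) The free motion never spills if*
$$\max h_0-\min h_0+\frac2\mu\sqrt{2mE(z_0)}<H_{\max}-h^*.$$

*(b) Every input $f\in L^2_{loc}([0,\infty))$ causes spilling if $h_0\equiv h^*$ and*
$$h^*\int_{L/2}^Lv_0\,dx-h^*\int_0^{L/2}v_0\,dx>H_{\max}\left(2\mu+\sqrt{gmL/2}\right).$$

If an initial open-loop maneuver is allowed, then (5) solves the transfer problem whenever it can be solved.

**Corollary 1:** *Fix $\delta>0$. For $z_0\in S_\infty$ the following are equivalent.*

*(i) Some input $f\in L^2(0,\infty)$ avoids spilling for all $t\ge0$.*

*(ii) For some $T\ge0$, some input $f\in L^2(0,T)$ avoids spilling on $[0,T]$ and gives $U(z(T))<R^*$.*

*(iii) Some square-integrable input on a bounded interval, followed by (5) with suitable gains, avoids spilling for all $t\ge0$ and makes $|z(t)|_\infty$ tend to zero exponentially.*

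Any strategy that brings the liquid to rest without spilling yields (ii). The three conditions do not depend on the initial position or velocity of the glass.

## 5. Proofs

We begin with the lemmas.

**Proof of Lemma 1:** Since $h$ takes the value $h^*$, we have $|h-h^*|\le\sqrt m\|h_y\|$ and $|h-h^*|\le\sqrt L\|h_x\|_2$. Also,
$$2U\ge\int_0^m(\delta v^2+u^2)\,dy,\qquad \mu h_y=u-v,\qquad Y=\int_0^m(\delta v+u)\,dy.$$
The Cauchy–Schwarz inequality gives (23).

For (24) and (25) we may assume $v\in H_0^1$. Suppose first that $4L\|h_x\|_2^2\le(h^*)^2$. Then $h^*/2\le h\le3h^*/2$, and Poincaré's inequality gives $U\le CD$. Since $p=-\int_0^m(y-m/2)v_y\,dy$,
$$p^2\le\frac{m^3}{12}\|v_y\|^2\le\frac{mL^2}3\int_0^Lhv_x^2\,dx.$$
Together with $b^2\le\mu^2L\|h_x\|_2^2$ and the Cauchy–Schwarz inequality, this gives (25) with the first entry of the maximum.

In the remaining case, $D\ge\mu g(h^*)^2/(4L)$. This gives (24) and, with (23), it gives (25) with the second entry.

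For (26) we argue as in [8,11]. Since $\delta v^2+u^2\ge\delta(u-v)^2/(\delta+1)$,
$$U\ge\int_0^L\left(\frac{\delta\mu^2h_x^2}{2(\delta+1)h}+\frac{(\delta+1)g}2(h-h^*)^2\right)dx\ge\mu\sqrt{\delta g}\int_0^L\frac{|h-h^*|}{\sqrt h}|h_x|\,dx.$$
A profile admitted in (15) takes every value in $[h^*,H_{\max}]$, and (26) follows. ⊲

**Proof of Lemma 2:** By scaling we take $L=1$. We may assume that the left side of (27) is positive and, after a reflection, that $Z>0$ and $h(1)>h(0)$. We must prove

$$Z\,\big(h(1)-h(0)\big)\,\frac{h(0)+h(1)}m\le\frac15\|h_x\|_2^2. \tag{34}$$

Integration by parts gives $Z=\frac12\int_0^1x(1-x)h_x\,dx\le\|h_x\|_2/\sqrt{120}$. Also $h(1)-h(0)\le\|h_x\|_2$. If $h(0)+h(1)\le2m$, then (34) follows from $2/\sqrt{120}<1/5$.

Suppose that $h(0)+h(1)>2m$. Replace $h$ by $h-\min h$, and $m$ by the new mass. This leaves $Z$, $h(1)-h(0)$ and $h_x$ unchanged, and does not decrease $(h(0)+h(1))/m$. We may therefore assume that $h(x_0)=0$ for some $x_0<1$.

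Define $\varphi(s)=h(1-s)$ for $0\le s\le1-x_0$ and $\varphi(s)=0$ for larger $s$. Let $a=\int s\varphi\,ds\big/\int\varphi\,ds>0$. The part of $h$ on $[x_0,1]$ has its center of mass at $1-a$, and the remaining part lies to the left of that point. Hence

$$\frac Zm\le\frac12-a\le\frac1{16a}, \tag{35}$$

where the last inequality is equivalent to $(1-4a)^2\ge0$.

Let $\psi(s)=(s-a)^2-9a^2$. Then $\psi(0)=-8a^2$, $\psi(4a)=0$ and $\int_0^{4a}\psi^2ds=1024a^5/5$. By the definition of $a$,
$$\int_0^{4a}(s-a)\varphi\,ds=-\int_{4a}^\infty(s-a)\varphi\,ds\le0.$$
Therefore
$$\int_0^{4a}\varphi'\psi\,ds=8a^2\varphi(0)-2\int_0^{4a}(s-a)\varphi\,ds\ge8a^2h(1).$$
The Cauchy–Schwarz inequality gives $h^2(1)\le\frac{16a}5\|h_x\|_2^2$. Multiplying this by (35) proves (34). ⊲

**Proof of Lemma 3:** Here $C$ may depend on $K$ and $F$. We use Lions' theorem [16, Chapter 3] in the following form. If $a(t,y)$ is measurable and lies between two positive constants, $G\in L^2(0,T;H^{-1})$ and $v[0]\in L^2$, then $v_t=(av_y)_y+G$ has a unique solution in $C^0([0,T];L^2)\cap L^2(0,T;H_0^1)$, and this solution satisfies the energy identity.

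Let $K_1\ge K$ and $T\le1/K_1$, both to be chosen. Let $\mathcal K$ be the set of $\tilde z\in C^0([0,T];B)$ with
$$\tilde z(0)=z_0,\qquad \|\tilde z(t)\|_B\le K_1,\qquad \|\tilde h[t]-h[0]\|_\infty\le\frac1{2K}.$$
For $\tilde z\in\mathcal K$ we have $1/(2K)\le\tilde h\le C$, and $\tilde f=F(\tilde z)+e$ satisfies $\|\tilde f\|_{L^1(0,T)}\le C$. Define $z$, with $z(0)=z_0$, by solving successively
$$\dot w=-\tilde f,\qquad \dot\xi=w,\qquad v_t=\left(\mu\tilde h^2v_y-\tfrac12g\tilde h^2\right)_y+\tilde f,\qquad h_t=-\tilde h^2v_y,$$
with $v=0$ at both ends. The last two equations imply

$$(v+\mu h_y)_t=\tilde f-g\tilde h\tilde h_y. \tag{36}$$

Hence $z\in C^0([0,T];B)$. The energy identity gives $\sup_t\|v\|^2+\int_0^T\|v_y\|^2dt\le C$. Then $\|h[t]-h[0]\|\le C\sqrt T$, and (36) gives $\|h_y\|\le C$. These constants do not depend on $K_1$, because $K_1T\le1$. We can therefore fix $K_1$ so that $\|z(t)\|_B\le K_1$. Agmon's inequality $\|\varphi\|_\infty^2\le C\|\varphi\|\,\|\varphi\|_{H^1}$ gives $\|h[t]-h[0]\|_\infty\le CT^{1/4}$. Thus $z\in\mathcal K$ when $T$ is small.

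Let $\Delta$ denote differences between two elements of $\mathcal K$ or between their images. The quantity
$$A=\sup_t\|\Delta\tilde h\|_\infty+T\sup_t\|\Delta\tilde z\|_B$$
defines a complete metric on $\mathcal K$. We have
$$\Delta v_t=\left(\mu\tilde h_1^2\,\Delta v_y+\left(\mu v_{2,y}-\tfrac g2\right)\Delta(\tilde h^2)\right)_y+\Delta\tilde f,\qquad \|\Delta\tilde f\|_{L^1}\le CA.$$
The energy identity gives $\sup_t\|\Delta v\|^2+\int_0^T\|\Delta v_y\|^2dt\le CA^2$. The equation for $h$ then gives $\|\Delta h\|\le C\sqrt T\,A$, and (36) gives $\|\Delta h_y\|\le CA$. Consequently,
$$\sup_t\|\Delta z\|_B\le CA,\qquad \sup_t\|\Delta h\|_\infty\le CT^{1/4}A.$$
For small $T$ the map $\tilde z\mapsto z$ is a contraction. Its fixed point satisfies $(1/h)_t=v_y$, so $\int_0^mh^{-1}dy$ remains equal to $L$. This proves (a).

For (b), put $\eta=\|\Delta z(0)\|_B+\|\Delta e\|_{L^2}$ and repeat the difference estimates with $\tilde z_i=z_i$. They give
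$$\sup_t\|\Delta z\|_B\le C(A+\eta),\qquad A\le C\eta+CT^{1/4}(A+\eta).$$
Hence $\sup_t\|\Delta z\|_B\le C\eta$ on an interval whose length depends only on $K$ and $F$. Iteration proves (b). ⊲

**Proof of Lemma 4:** Substituting $h^2v_y=-h_t$ in the second equation of (6) gives (28). In particular, $h$ and $u$ belong to $H^1(0,T;L^2)$. Using the energy identity for $v$, we obtain
$$\frac d{dt}\,\frac g2\int_0^m\frac{(h-h^*)^2}h\,dy=-\frac g2\int_0^mh^2v_y\,dy,$$
$$\frac d{dt}\,\frac12\|v\|^2=-\mu\|hv_y\|^2+\frac g2\int_0^mh^2v_y\,dy+fp,$$
$$\frac d{dt}\,\frac12\|u\|^2=-\mu g\int_0^mhh_y^2\,dy+\frac g2\int_0^mh^2v_y\,dy+f(p+b).$$
These give (29). Next, $Z=\int_0^m(x(t,y)-L/2)\,dy$ with $x_t=v$, and $p+b=\int_0^mu\,dy$. Thus (28) and (1) give (30). Finally, (1) and (29) give
$$\dot V=-D+f\,\big(Y-q(w+k\xi)\big)-qk^3\xi^2+qk(w+k\xi)^2,$$
which is (31) under (5). ⊲

**Proof of Lemma 5:** For almost every $y$, the first equation in (28) is the linear ordinary differential equation

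$$u_t+\frac{gh}\mu u=\frac{gh}\mu v+f. \tag{37}$$

Since $u[0]\in L^\infty$ and $\|v\|_\infty\le\sqrt m\|v_y\|\in L^2(0,T)$, the function $u$ is bounded. Hence $\|\Phi\|_\infty\in L^2(0,T)$.

Suppose that $v[\tau]\in L^\infty$, and put $a(t)=\|v[\tau]\|_\infty+\int_\tau^t\|\Phi\|_\infty$. Testing the second equation in (28) with $\pm(\pm v-a)_+\in H^1_0$ shows that $\|(\pm v-a)_+\|$ is non-increasing. Thus $\|v[t]\|_\infty\le a(t)$. The case $\tau=0$ shows that every $v[\tau]$ is bounded. The analogous bound for $u$ follows from $u_t=\Phi$. Therefore
$$n(t)\le n(\tau)+2\int_\tau^t\left(|f|+\frac{gH}\mu n\right),$$
and Gronwall's inequality gives (32). ⊲

**Proof of Lemma 6:** Write $N=p+b=\int_0^mu\,dy$. Let $\Gamma=\Gamma_1+\Gamma_2$ be the splitting given by the two terms in (11).

*Equivalence with $V$.* Put
$$A_1=\frac{(\delta+1)g}2\|h-h^*\|_2^2,\qquad A_2=\frac12\|u\|^2+\frac q4w^2.$$
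Since $k^2\xi^2+(w+k\xi)^2\ge w^2/2$, we have $A_1+A_2\le V$. The Cauchy–Schwarz inequality gives
$$Z^2\le\frac{L^3A_1}{6(\delta+1)g},\qquad (N+mw)^2\le\left(2m+\frac{4m^2}q\right)A_2\le\frac{4m(\nu q+m)}qA_2.$$
As $A_1A_2\le V^2/4$, it follows that
$$\alpha^2Z^2(N+mw)^2\le\frac{\alpha^2mL^3(\nu q+m)}{6(\delta+1)gq}V^2=\frac{10}3\ell^2\Gamma_1\Gamma_2V^2\le\frac56(\ell\Gamma)^2V^2\le\frac56V^2.$$
The other two terms added to $V$ in (12) are non-negative and at most $CV$. Hence $(1-\sqrt{5/6})V\le\Lambda\le CV$.

*The derivative.* We use (30), (31) and $\dot w=\sigma(Y-qw-qk\xi)$. The terms in $\xi w$ cancel, and

$$\dot\Lambda=-D-\frac{f^2}\sigma-q(\ell-k)w^2+\frac\ell qQ-\alpha p(N+mw)+\alpha Z\Pi, \tag{38}$$

where $Q=2qwY-q^2w^2=Y^2-(Y-qw)^2$.

We estimate $Q$ in two ways. Since $Y=\delta p+N$, $b=N-p$ and $(\nu-1)(\nu-\delta)=0$,
$$\nu^2b^2+2(\delta+1)\nu pN-Y^2=(\nu^2-\delta^2)p^2+(\nu^2-1)N^2\ge0.$$
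This gives the first estimate,
$$Q\le\nu^2b^2+2(\delta+1)\nu pN-(Y-qw)^2.$$
The second follows from $Y=(\delta+1)p+b$ and $2qwb-q^2w^2\le b^2$:
$$Q\le b^2+2(\delta+1)q\,pw.$$
Average the two estimates with weights $q/(q+\nu m)$ and $\nu m/(q+\nu m)$. By the definition of $\alpha$,

$$\frac\ell qQ-\alpha p(N+mw)\le\frac{\ell\nu(\nu q+m)}{q(q+\nu m)}b^2-\frac\ell{q+\nu m}(Y-qw)^2. \tag{39}$$

Since $b^2\le\mu^2L\|h_x\|_2^2\le(\mu L/g)D$, the first term on the right is at most $\ell\Gamma_1D$. By Lemma 2,
$$\alpha Z\Pi\le\frac{\alpha mL^2}{10\mu}D=\ell\Gamma_2D.$$
Thus (38) and (39) give
$$\dot\Lambda\le-(1-\ell\Gamma)D-\frac{f^2}\sigma-q(\ell-k)w^2-\frac\ell{q+\nu m}(Y-qw)^2.$$
Finally, $qk\xi=f/\sigma+(Y-qw)$, so the right side also controls $\xi^2$. This proves (33). ⊲

We now prove the main results.

**Proof of Theorem 1:** *Step 1: global existence.* By Lemma 3 there is a unique maximal solution. It is global provided that $\|z\|_B+\|1/h\|_\infty$ stays bounded on bounded time intervals.

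In closed loop, (31) gives $\dot V\le2kV$, and (23) gives $|f|\le C\sqrt V$. In open loop, (23) and (29) give $\dot U\le C|f|\sqrt U$. In both cases $\xi$, $w$, $U$ and $\int|f|$ are bounded on bounded intervals. By (23), so are $\|z\|_B$ and $\|h\|_\infty$. Lemma 5 then bounds $\|v\|_\infty$ and $\|(\ln h)_x\|_\infty=\|u-v\|_\infty/\mu$, and (14) bounds $1/h$. The solution is therefore global and stays in $S_\infty$.

*Step 2: decay of $V$.* Assume (11). By (24), $D+\xi^2+w^2\ge c\min(V,1)$. Lemma 6 then provides $\lambda>0$, independent of the solution, such that
$$\dot\Lambda\le-\frac{2\lambda\Lambda}{1+\Lambda}.$$
We decrease $\lambda$ if necessary so that $\lambda<gh^*/(2\mu)$. The inequality says that $\frac d{dt}(\Lambda e^\Lambda)\le-2\lambda\Lambda e^\Lambda$. Since $\Lambda$ is also non-increasing and equivalent to $V$, we obtain (16). Integrating (33) gives

$$\int_t^\infty D\le CV(z(t)). \tag{40}$$

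*Step 3: decay in the sup norm.* Below, $M$ denotes constants that depend only on the parameters and on an upper bound for $\rho$. Since $|h-h^*|\le m\|h_y\|_\infty$, we have $V(z_0)\le C\rho^2$. By (16) and (23),
$$|\xi|+|w|+|f|+\|h-h^*\|_\infty\le M\rho e^{-\lambda t}.$$
So $h\le M$ at all times, and there is $T_1\le M$ such that $h^*/2\le h\le3h^*/2$ for $t\ge T_1$. Lemma 5 gives $n\le M\rho$ on $[0,T_1+1]$.

For $t\ge T_1$ we have $\|v\|_\infty^2\le m\|v_y\|^2\le CD$. Hence (40) gives

$$\int_t^{t+1}\big(\|v\|_\infty+|f|\big)\le M\rho e^{-\lambda t},\qquad t\ge T_1. \tag{41}$$

For these times the damping coefficient in (37) is at least $gh^*/(2\mu)>\lambda$. Variation of constants, with (41) summed over unit intervals, gives $\|u[t]\|_\infty\le M\rho e^{-\lambda t}$.

For $t\ge T_1+1$, (41) provides $\tau\in[t-1,t]$ with $\|v[\tau]\|_\infty\le M\rho e^{-\lambda t}$. Lemma 5 on $[\tau,t]$ then gives $n(t)\le M\rho e^{-\lambda t}$. This proves (17).

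*Step 4: the remaining estimates.* By (14) and (17), $1/M\le h\le M$ for all $t$. From here on, the constants depend only on these bounds and on a bound for $V(z_0)$. For such levels, $V$ is equivalent to $\|z\|_X^2$, so (16) gives (18).

For (19), regard the second equation in (28) as a linear equation for $v$, with $h$ and $\Phi$ given. Test its Galerkin approximations in the sine basis with $-v_{yy}$. We have $\|h_y\|\le M$ and, since $v_y$ has mean zero, $\|v_y\|_\infty^2\le2\|v_y\|\|v_{yy}\|$. Hence
$$\frac12\frac d{dt}\|v_y\|^2+\frac1M\|v_{yy}\|^2\le M\|v_y\|^{1/2}\|v_{yy}\|^{3/2}+\|\Phi\|\|v_{yy}\|.$$
Apply Young's and Gronwall's inequalities and pass to the limit. By uniqueness for the linear equation,
$$\|v_y[t]\|^2\le M\left(\|v_y[\tau]\|^2+\int_\tau^t\|\Phi\|^2\right)$$
whenever $0\le t-\tau\le1$ and $v[\tau]\in H^1_0$. Here $\|\Phi\|^2\le MV$. For $t\le1$ take $\tau=0$. For $t>1$ use (40) to choose $\tau\in[t-1,t]$ with $\|v_y[\tau]\|^2\le MV(z(t-1))$. Now (16) gives (19). ⊲

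**Proof of Theorem 2:** As long as $V<r$, the Cauchy–Schwarz inequality gives
$$q^2(w+k\xi)^2=\left(Y+\frac f\sigma\right)^2\le\left(\beta(r)+\frac1\sigma\right)\left(D+\frac{f^2}\sigma\right).$$
Put $\gamma=k(\beta(r)+\sigma^{-1})/q<1$. Then (31) gives

$$\dot V\le-(1-\gamma)\left(D+\frac{f^2}\sigma\right)-qk^3\xi^2. \tag{42}$$

Hence $V$ is non-increasing and never reaches $r$. The two displayed inequalities also give $\dot V\le-c(D+\xi^2+w^2)$, with $c$ depending on $r$. Steps 2–4 of the preceding proof therefore apply with $V$ in place of $\Lambda$. If $r\le R^*$, then $U(z(t))<R^*$ for all $t$, and (4) follows from (15). ⊲

**Proof of Theorem 3:** For these gains $k\Gamma=O(s^2)$, so (11) holds for small $s$. Choose $r=r(\rho)$ such that $V(z_0)<r$ whenever $s\le1$ and $|z_0|_\infty\le\rho$. In (42) we have $\gamma=s+s^2\beta(r)\le1/2$ for small $s$. Hence $V$ is non-increasing and

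$$U<r,\qquad \int_0^\infty D<2r,\qquad \int_0^\infty f^2\le2rs. \tag{43}$$

By (29), the free motion also satisfies (43), and its $U$ is non-increasing.

By (23), choose $\eta>0$ such that $U\le\eta$ implies $\|h-h^*\|_\infty\le\varepsilon/2$. By (24), choose $\eta_1>0$ such that $D\le\eta_1$ implies $U\le\eta/2$. Put $T=2r/\eta_1$. These choices do not depend on $s$ or $z_0$.

By (43), each of the two solutions has $U\le\eta/2$ at some time in $[0,T]$. On $[0,T]$, (1) and (43) bound $\xi$ and $w$ independently of $s$. So $V-U\le\eta/2$ there when $s$ is small. By monotonicity, both solutions have $U\le\eta$ for all $t\ge T$. Their levels then differ by at most $\varepsilon$.

On $[0,T]$, (43), (23), Lemma 5 and (14) show that both solutions satisfy the bounds in Lemma 3(b), with $K$ independent of $s$ and $z_0$. Apply that lemma with $F=0$, $e_1=f$ and $e_2=0$. The two levels differ, uniformly in $y$, by at most $C(K,T)\sqrt{2rs}$. This is at most $\varepsilon$ for small $s$, which proves the first assertion.

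The argument also shows that the level of the free motion tends uniformly to $h^*<H_{\max}$. If the free motion never spills, its wall levels are therefore at most $H_{\max}-2\varepsilon$ for some $\varepsilon>0$. The second assertion follows from the first and Theorem 1. ⊲

**Proof of Corollary 1:** Assume (i). By (25) and (29),
$$\dot U\le-\tfrac12D+C(1+U)f^2.$$
Gronwall's inequality shows that $U$ is bounded, and then that $D$ is integrable on $(0,\infty)$. By (24), $\liminf_{t\to\infty}U=0<R^*$, which gives (ii).

Assume (ii) and take $\sigma=q=s$, $k=s^3$. For small $s$ we have $V(z(T))<R^*$, and (22) holds with $r=R^*$. Theorem 2 gives (iii).

Finally, the input in (iii) decays exponentially, so (iii) implies (i). ⊲

It remains to prove the two propositions.

**Proof of Proposition 1:** The linearized liquid equations are $\eta_t+h^*v_x=0$ and $v_t+g\eta_x=\mu v_{xx}+f$, where $\eta$ is the level perturbation. Put
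$$P_n=s^2+\frac{n^2\pi^2}{L^2}(gh^*+\mu s).$$
For $\operatorname{Re}s>0$ all $P_n$ are non-zero. The input $f=e^{st}$ admits the solution
$$v=f\sum_{n\text{ odd}}\frac{4s}{n\pi P_n}\sin\frac{n\pi x}L,\qquad \eta=-\frac{h^*v_x}s,\qquad w=-\frac fs,\qquad \xi=-\frac f{s^2}.$$
For this solution, the linearization of $Y$ equals $Gf$, where
$$G=\sum_{n\text{ odd}}\frac1{P_n}\left(\frac{16ms}{n^2\pi^2}+\frac{8\mu h^*}L\right).$$
The linearized feedback law holds exactly when $G+\sigma^{-1}+q(s+k)/s^2=0$. With the given $q$, this is
$$\Psi(s,\mu):=P_1\frac{s+k}{s^2}+\frac{\kappa\mu}{kmL^2}P_1\left(G+\frac1\sigma\right)=0.$$

Let $\omega=\pi\sqrt{gh^*}/L$. Near $(i\omega,0)$ we have $|P_n|\ge cn^2$ for $n\ge3$, so $\Psi$ is analytic there. Moreover, $i\omega$ is a simple zero of $\Psi(\cdot,0)$. The implicit function theorem gives a zero $s(\mu)$ with $s(0)=i\omega$ and
$$s'(0)=-\frac{\pi^2}{2L^2}+\frac{8\kappa\omega^2}{\pi^2L^2k(k+i\omega)},\qquad \operatorname{Re}s'(0)=\frac8{\pi^2L^2}\left(\frac{\kappa\omega^2}{k^2+\omega^2}-\frac{\pi^4}{16}\right).$$
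This real part is positive for small $k$. Then $\operatorname{Re}s(\mu)>0$ for small $\mu>0$. ⊲

**Proof of Proposition 2:** Both parts use the momentum equation integrated between two particles, a classical device in one-dimensional viscous flow; compare [14]. We work in the mass coordinate.

(a) Fix $y_1<y_2$ and put
$$I=\int_{y_1}^{y_2}v\,dy,\qquad J=\int_{y_1}^{y_2}u\,dy=I+\mu\big(h(t,y_2)-h(t,y_1)\big).$$
With $f=0$, (29) gives $|I|\le I_0:=\sqrt{2mE(z_0)}$, and (28) gives
$$\dot J=-\frac g{2\mu}\big(h(t,y_1)+h(t,y_2)\big)(J-I).$$
Hence $|J(t)|\le\max(|J(0)|,I_0)\le I_0+\mu(\max h_0-\min h_0)$. It follows that
$$\max h[t]-\min h[t]\le\max h_0-\min h_0+\frac{2I_0}\mu<H_{\max}-h^*.$$
Since $\min h[t]\le h^*$, condition (4) holds.

(b) Suppose that (4) holds for all $t$. Let $\chi(y)=\operatorname{sgn}(y-m/2)$ and $I=\int_0^m\chi v\,dy$. Put
$$J=\int_0^m\chi u\,dy=I+\mu\big(h(t,0)+h(t,m)-2h(t,m/2)\big).$$
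Since $\int_0^m\chi\,dy=0$, the input drops out of the equation for $J$:
$$\dot J=-\frac g2\big(h^2(t,0)+h^2(t,m)-2h^2(t,m/2)\big)\ge-gH_{\max}^2.$$
We have $J(0)=I(0)$ and $I\ge J-2\mu H_{\max}$. Thus $I(t)\ge a-gH_{\max}^2t$, where $a=I(0)-2\mu H_{\max}$. By hypothesis, $a>H_{\max}\sqrt{gmL/2}$.

On the other hand, $I$ is the time derivative of $\int_0^m\chi\,(x-L/2)\,dy$. This integral starts at $mL/4$ and never exceeds $mL/2$. Integrating up to $t=a/(gH_{\max}^2)$ gives $a^2/(2gH_{\max}^2)\le mL/4$, a contradiction. ⊲

## 6. Concluding Remarks

The restriction to a sublevel set in [8] is not needed for stability. The same feedback law, with the same gains and measurements, gives a globally well-posed and globally stable closed loop. A restriction is needed to prevent spilling, and by Proposition 2(b) no controller can remove it.

The following questions are not settled here.

1) Condition (11) is sufficient but is not claimed to be necessary. In the regime of Proposition 1 it is within a factor $\pi^4/40<2.5$ of linear instability. We do not know whether linear stability of the closed loop implies global stability.

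2) For a state that satisfies the conditions of Corollary 1 but whose free motion spills, our solution begins with an open-loop maneuver. We have neither an explicit description of these states nor a single feedback law that serves all of them.

3) For large initial data that belong only to $S$, the solution exists locally and, under (11), satisfies (16) while it exists. Our proof that the level cannot reach zero uses the boundedness of the initial effective velocity.

## References

[1] D. Bresch and B. Desjardins, "Existence of Global Weak Solutions for a 2D Viscous Shallow Water Equations and Convergence to the Quasi-Geostrophic Model", *Communications in Mathematical Physics*, 238, 2003, 211–223.

[2] J.-M. Coron, "Local Controllability of a 1-D Tank Containing a Fluid Modeled by the Shallow Water Equations", *ESAIM: Control, Optimisation and Calculus of Variations*, 8, 2002, 513–554.

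[3] J.-M. Coron, A. Hayat, S. Xiang and C. Zhang, "Stabilization of the Linearized Water Tank System", arXiv:2103.08293.

[4] J.-F. Gerbeau and B. Perthame, "Derivation of Viscous Saint-Venant System for Laminar Shallow Water; Numerical Validation", *Discrete and Continuous Dynamical Systems B*, 1, 2001, 89–102.

[5] B. Haspot, "Existence of Global Strong Solution for the Compressible Navier-Stokes Equations with Degenerate Viscosity Coefficients in 1D", arXiv:1411.5503.

[6] A. Hayat and N. Lichtlé, "Exponential Stability of the Linearized Viscous Saint-Venant Equations Using a Quadratic Lyapunov Function", arXiv:2603.06411.

[7] Ya. I. Kanel', "On a Model System of Equations of One-Dimensional Gas Motion", *Differential Equations*, 4, 1968, 374–380.

[8] I. Karafyllis and M. Krstic, "Spill-Free Transfer and Stabilization of Viscous Liquid", *IEEE Transactions on Automatic Control*, 67, 2022, 4585–4597; arXiv:2108.11052.

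[9] I. Karafyllis and M. Krstic, "Global Stabilization of Compressible Flow Between Two Moving Pistons", arXiv:2104.09153.

[10] I. Karafyllis and M. Krstic, "Stabilization and Spill-Free Transfer of Viscous Liquid in a Tank", arXiv:2306.11543.

[11] I. Karafyllis, F. Vokos and M. Krstic, "Feedback Stabilization of Tank-Liquid System with Robustness to Wall Friction", *ESAIM: Control, Optimisation and Calculus of Variations*, 28, 2022, article 81; arXiv:2206.01385.

[12] I. Karafyllis, F. Vokos and M. Krstic, "Output-Feedback Control of Viscous Liquid-Tank System and its Numerical Approximation", arXiv:2201.13272.

[13] I. Karafyllis, F. Vokos and M. Krstic, "Feedback Stabilization of Tank-Liquid System with Robustness to Surface Tension", arXiv:2301.01688.

[14] A. V. Kazhikhov and V. V. Shelukhin, "Unique Global Solution with Respect to Time of Initial-Boundary Value Problems for One-Dimensional Equations of a Viscous Gas", *Journal of Applied Mathematics and Mechanics*, 41, 1977, 273–282.

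[15] H.-L. Li, J. Li and Z. Xin, "Vanishing of Vacuum States and Blow-up Phenomena of the Compressible Navier-Stokes Equations", *Communications in Mathematical Physics*, 281, 2008, 401–444.

[16] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.

[17] C. Prieur and J. de Halleux, "Stabilization of a 1-D Tank Containing a Fluid Modeled by the Shallow Water Equations", *Systems & Control Letters*, 52, 2004, 167–178.
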